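# A short proof of the classification of positive traces on quantized abelian Coulomb branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyuev classified the positive traces on quantized Coulomb branches of tori. We give a short proof, valid for all weights and all flavors compatible with the conjugation. Nussbaum's classical moment theorem represents the trace by a positive measure. An averaging formula shows that this measure can be cut along any hyperplane without losing the trace property or nonnegativity. Fourier inversion then identifies each piece.

## 1. Introduction

Let $\rho$ be an antilinear automorphism of a complex algebra $\mathcal A$. A *trace* is a linear map $T:\mathcal A\to\mathbb C$ with $T(ab)=T(b\rho^2(a))$. It is *nonnegative* if $T(a\rho(a))\ge0$ for all $a$, and *positive* if this inequality is strict for $a\ne0$.

**Known results.** Etingof, Klyuev, Rains and Stryker [EKRS] classified the positive traces on quantized Coulomb branches with gauge group $\mathbb C^\times$. The sphere trace of abelian theories was studied in [GHRWZ], and a sphere trace on conical Coulomb branches with small flavors was constructed in [Kl2]. The classification for an arbitrary torus is due to Klyuev [Kl, Theorem 4.9]. His is the only proof I know of.

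That proof first decomposes the generating function of an arbitrary trace into multivariate partial fractions. It then uses the rank-one analysis of [EKRS] to bound the generating function of a positive trace. Finally, it separates the contributions of different subspaces by polynomial approximation in $L^2$ and two downward inductions.

**What is new.** We give a proof that uses no partial fractions, no rank-one theory, no polynomial approximation and no induction on subspaces. The idea is to obtain the measure first and decompose it afterwards.

- Lemma 4 shows that the decomposition is simply restriction to the strata of a fixed hyperplane arrangement.
- Proposition 6 determines the measure on a stratum by Fourier inversion.

The proof also classifies all nonnegative traces. Beyond standard algebra and analysis, its only input is Nussbaum's theorem, stated in §4.

We keep three ideas from [Kl], which builds on [EKRS]: the reduction to polynomials (§3), the product of difference operators in Lemma 3 (compare [Kl, Theorem 3.2]), and the explicit weights with their dimension count (Lemma 5; compare [Kl, Propositions 2.6 and 2.7]). Everything we need from them is proved here.

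## 2. The theorem

Let $Y$ be a lattice of rank $d$. Put $V=Y\otimes\mathbb R$, $\mathfrak t=Y\otimes \mathbb C$ and $X=\operatorname{Hom}(Y,\mathbb Z)\subset V^*$. Fix weights $\xi_1,\dots,\xi_n\in X$ and flavors $b_1,\dots,b_n\in\mathbb C$. Write $I(m,m')$ for the set of elements of $\frac12+\mathbb Z$ between the integers $m$ and $m'$.

The quantized Coulomb branch [BFN, §4] is $\mathcal A=\bigoplus_{\lambda\in Y}\mathbb C[\mathfrak t]\,r^\lambda$, with
$$r^\lambda R(z)=R(z+\lambda)r^\lambda,\qquad r^\lambda r^\nu=\prod_j\prod_k(\xi_j+b_j+k)\; r^{\lambda+\nu}.\tag{1}$$
Here $k$ runs over $I(0,\xi_j(\lambda))\cap I(\xi_j(\lambda),\xi_j(\lambda+\nu))$.

As in [Kl], we assume there is an involution $j\mapsto j'$ with $\xi_{j'}=\xi_j$ and $b_{j'}=-\overline{b_j}$. The antilinear automorphisms considered there are
$$\rho\big(R(z)r^\lambda\big)=i^{-\|\lambda\|}e^{-\pi i\zeta(\lambda)}\,\overline R(-z)\,r^{-\lambda},\qquad \|\lambda\|=\sum_j|\xi_j(\lambda)|,\tag{2}$$
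for $\zeta\in V^*$. Thus $\rho^2(r^\lambda)=e^{2\pi i\zeta(\lambda)}r^\lambda$. Formula (2) is [Kl, (2.2)] with parameter $\zeta-\frac12\sum_j\xi_j$.

**Reduction.** Put $J_q=\{-\frac{q-1}2,-\frac{q-3}2,\dots,\frac{q-1}2\}$, with $J_0=\varnothing$. To *reduce* the data $(\xi_j,b_j)$, delete the zero weights. Then replace each pair $(q\eta,b)$, where $\eta\in X$ is primitive and $q\geq1$, by the $q$ pairs $(\eta,(b+t)/q)$, $t\in J_q$. We check in §3 that this changes neither the traces nor their positivity.

The following objects are always formed from the reduced data. Call $j$ *good* if $|\operatorname{Re}b_j|<\frac12$, and set
$$\mathcal P=\sum_{j\text{ good}}[0,1]\,\xi_j,\qquad \mathcal P^+=\operatorname{conv}\big((\zeta+\mathcal P^\circ)\cap 2X\big).$$
Here $\mathcal P^\circ$ is the interior in $V^*$. Let $\mathcal L$ be the space of functions
$$Q(x)=\sum_{\kappa\in X\cap(\zeta+\mathcal P^\circ)}a_\kappa e^{-2\pi\kappa(x)},\qquad a_\kappa\in\mathbb C.$$
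Let $\mathcal C\subset\mathcal L$ be the cone of those $Q$ that are nonnegative on $V+\frac i2Y$. In the variables $e^{-2\pi x_1},\dots,e^{-2\pi x_d}$, these are Laurent polynomials nonnegative on $(\mathbb R^\times)^d$. Put
$$D(x)=\prod_{j\text{ good}}\big(1+e^{-2\pi(\xi_j(x)-ib_j)}\big),\qquad w_Q=e^{2\pi\zeta}\,Q/D .$$
For $d=0$ we have $\mathcal P^+=\{0\}$ and $\mathcal C=\mathbb R_{\ge0}$, and Lebesgue measure means the unit point mass.

**Subspaces.** Let $E=\chi+U\subset V$ be an affine subspace with $U$ spanned by $Y\cap U$. We fix a base point $\chi$ for each $E$, taking $\chi=0$ for $E=V$. Let $\mathcal A_E$ be the algebra with lattice $Y\cap U$, weights $\xi_j|_U$, flavors $b_j+i\xi_j(\chi)$ and parameter $\zeta|_U$. Let $\mathcal P_E$, $\mathcal P_E^+$ and $\mathcal C_E$ be its polytopes and cone.

Let $F$ be the set of those $E$ for which
$$R(z)r^\lambda\longmapsto\begin{cases}R(z+i\chi)|_{U_{\mathbb C}}\;r^\lambda,&\lambda\in U,\\0,&\lambda\notin U\end{cases}\tag{3}$$
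is an algebra homomorphism $\mathcal A\to\mathcal A_E$. Note that $V\in F$.

**Theorem 1.** *The set $F$ is finite. The formula*
$$T(Rr^\lambda)=\delta_{\lambda,0}\sum_{E=\chi+U\in F}\ \int_U R(i\chi+iu)\,w_{Q_E}(u)\,du\tag{4}$$
*gives a linear bijection from $\prod_{E\in F}\mathcal C_E$ onto the cone of nonnegative traces. The trace is positive if and only if $Q_V\neq0$.*

*If $\mathcal P_V^+$ is empty, there are no positive traces. Otherwise the cone of positive traces has dimension*
$$\sum_{E\in F}\#\{\text{lattice points of }\mathcal P_E^+\}.$$

Section 8 compares our conventions with the printed statement in [Kl].

## 3. Reduction to polynomials

Use the coordinate $x=-iz$ on $\mathfrak t$. Then $r^\lambda f(x)=f(x-i\lambda)r^\lambda$ and $\rho(f)=\bar f$, where the bar conjugates coefficients. Set
$$\ell_j(x)=\xi_j(x)-ib_j,\qquad p_\lambda=\prod_j\prod_{k\in I(0,\xi_j(\lambda))}(\ell_j-ik).$$
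Thus $\ell_{j'}=\overline{\ell_j}$ and $r^\lambda r^{-\lambda}=i^{\|\lambda\|}p_\lambda$. In terms of the real polynomials $[s]_m=\prod_{t\in J_m}(s-it)$, we have
$$P_\lambda(x):=p_\lambda(x+i\lambda/2)=\prod_j[\ell_j(x)]_{|\xi_j(\lambda)|}=P_{-\lambda}(x).$$

A trace kills commutators with linear functions of $x$, so it vanishes on $\mathbb C[x]r^\lambda$ for $\lambda\neq0$. We therefore regard traces as functionals on $\mathbb C[x]$.

For $a\in\mathbb C[x]r^\lambda$ and $b\in\mathbb C[x]r^{-\lambda}$, the product $f=ab$ is an arbitrary multiple of $p_\lambda$, and $ba=f(x+i\lambda)$. So the trace condition is
$$T(f)=e^{2\pi i\zeta(\lambda)}\,T\big(f(x+i\lambda)\big)\qquad\text{whenever }p_\lambda\mid f.\tag{5}$$
For any functional $T$ on $\mathbb C[x]$, define
$$T_\lambda(f)=e^{-\pi i\zeta(\lambda)}\,T\big(f(x-i\lambda/2)\,p_\lambda(x)\big).\tag{6}$$
Then (5) says that $T_\lambda=T_{-\lambda}$ for all $\lambda$. For $a=\sum_\lambda f_\lambda(x-i\lambda/2)r^\lambda$, formula (2) gives
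$$T(a\rho(a))=\sum_\lambda T_\lambda(f_\lambda\overline{f_\lambda}).$$
Hence a trace is nonnegative if and only if $T_\lambda(f\bar f)\ge0$ for all $\lambda$ and $f$. It is positive if and only if these inequalities are strict for $f\ne0$.

Since $J_{qm}=J_q+qJ_m$, we have $[qs]_{qm}=q^{qm}\prod_{t\in J_q}[s-it/q]_m$. Reducing the data therefore multiplies $T_\lambda$ and $T_{-\lambda}$ by the same positive constant, and changes none of these conditions.

For $\xi_j\ne0$ define the *wall*
$$H_j=\{x\in V:\operatorname{Re}\ell_j(x)=0\}.$$
Reduction does not change the walls. A *flat* is a nonempty intersection of walls, or $V$ itself. The *stratum* of a flat $E$ is $E$ minus the walls that do not contain $E$. The strata form a finite partition of $V$.

Since $\operatorname{Im}\ell_j$ is constant on $V$, we have the following.

> **(Z)** The zero set of $p_\lambda$ in $V$ is a union of walls $H_j$ with $\xi_j(\lambda)\ne0$.

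**Lemma 2.** *A subspace $E=\chi+U$ as in §2 belongs to $F$ if and only if $p_\lambda|_E=0$ for all $\lambda\in Y\setminus U$. Every member of $F$ is a flat.*

*Proof.* Necessity follows by applying (3) to $r^\lambda r^{-\lambda}$.

For sufficiency, the only relation that needs checking is that $r^\lambda r^\nu$ maps to zero when $\lambda\notin U$ and $\lambda+\nu\in U$. Some factor $\ell_j-ik$ of $p_\lambda$ vanishes on $E$. Then $\xi_j|_U=0$, so $\xi_j(\lambda+\nu)=0$. By (1), this factor also occurs in $r^\lambda r^\nu$.

Finally, let $E\in F$, and let $\chi+U'$ be the smallest flat containing $E$. If $U'\neq U$, choose $\lambda\in (Y\cap U')\setminus U$. By (Z), some wall containing $E$ is not parallel to $\lambda$. This contradicts $\lambda\in U'$. ∎

## 4. Nonnegative traces are measures

Call a complex measure $\sigma$ on $V$ *tame* if $\int e^{\varepsilon|x|}\,d|\sigma|<\infty$ for some $\varepsilon>0$. Its Fourier transform $\hat\sigma(y)=\int e^{iy(x)}d\sigma(x)$ is then real analytic on $V^*$. So a tame measure is determined by its integrals against polynomials.

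For a functional $L$ on $\mathbb C[x]$, write $L(e^{iy})$ for the formal series $\sum_m i^mL(y^m)/m!$.

**Nussbaum's theorem** ([N, Theorem 10]; see also [S, Chapter 14]). *Suppose $L(f\bar f)\ge0$ for all $f\in\mathbb C[x]$, and $\sum_{m\ge1}L(y^{2m})^{-1/(2m)}=\infty$ for each $y$ in a basis of $V^*$. Then $L$ is integration against a positive measure on $V$.*

We use it in the following form.

> **(N)** Suppose $L(f\bar f)\ge0$ for all $f$, and $L(e^{ity})$ converges for small $t$, for each $y$ in a basis of $V^*$. Then $L$ is integration against a positive tame measure.

Indeed, convergence gives $L(y^{2m})\le C^{2m}(2m)!\le(2Cm)^{2m}$ for $m\geq 1$, so the theorem applies. The first of these bounds also shows that $\cosh(\varepsilon y)$ is integrable for small $\varepsilon$, which gives tameness.

**Lemma 3.** *If $T$ is a nonnegative trace, then each $T_\lambda$ is integration against a positive tame measure $\mu_\lambda$. With $\mu=\mu_0$, we have*
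$$\mu_\lambda=\mu_{-\lambda},\qquad \hat\mu_\lambda(y)=e^{-\pi i\zeta(\lambda)}e^{y(\lambda)/2}\,\widehat{p_\lambda\mu}(y)\quad(y\in V^*).\tag{7}$$
*Conversely, if positive tame measures $\mu_\lambda$ satisfy (7), then $\mu_0$ defines a nonnegative trace.*

*Proof.* Put $\Delta_\lambda f=f-e^{2\pi i\zeta(\lambda)}f(x+i\lambda)$. Choose a finite set $\Lambda\subset Y\setminus\{0\}$ that meets every nonzero intersection of the subspaces $\ker\xi_j\subset V$, including the empty intersection $V$. Let
$$M=T\circ\prod_{\lambda\in\Lambda}\Delta_\lambda .$$

By (5), $T\circ\Delta_\lambda$ kills the ideal $(p_\lambda)$. The operators $\Delta_\nu$ commute and are linear combinations of translations. So for each $\lambda\in\Lambda$, the functional $M$ kills an ideal $(\tilde p_\lambda)$, where $\tilde p_\lambda$ is a product of translates of $p_\lambda$.

The top-degree part of $\tilde p_\lambda$ is a power of $\prod_j\xi_j^{|\xi_j(\lambda)|}$. These forms have no common zero $x\neq0$ in $\mathfrak t$, because some $\lambda\in\Lambda$ is killed by every $\xi_j$ that kills $x$. By the Nullstellensatz, they generate an ideal containing all forms of large degree. Hence the $\tilde p_\lambda$ generate an ideal of finite codimension.

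Thus $M$ factors through a finite-dimensional algebra, and $M(e^{ity})$ is an entire function of $t$. On the other hand,
$$M(e^{ity})=T(e^{ity})\prod_{\lambda\in\Lambda}\big(1-e^{2\pi i\zeta(\lambda)-ty(\lambda)}\big).$$
If $y$ vanishes on no element of $\Lambda$, the product is a nonzero entire function of $t$, so $T(e^{ity})$ converges for small $t$. Such $y$ span $V^*$, and (N) gives $\mu$.

By (6), $T_\lambda(e^{iy})$ is the Taylor series of $e^{-\pi i\zeta(\lambda)}e^{y(\lambda)/2}\,\widehat{p_\lambda\mu}(y)$. So (N) gives $\mu_\lambda$, and analyticity gives (7).

Conversely, given (7), the same comparison of Taylor series shows that $T_\lambda$ is integration against $\mu_\lambda$. Hence $T_\lambda=T_{-\lambda}$ and $T_\lambda(f\bar f)\ge0$. ∎

## 5. Cutting along a hyperplane

The next lemma rests on the classical formula that recovers an atom of a measure by averaging its Fourier transform.

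**Lemma 4.** *Let $v\in V$, and let $\sigma,\tau$ be finite complex measures on $V$ with*
$$\hat\sigma(y)=e^{y(v)}\hat\tau(y)\qquad\text{for all }y\in V^*.$$
*Let $H$ be an affine hyperplane. Then the restrictions of $\sigma,\tau$ to $H$ satisfy the same identity, and so do their restrictions to $V\setminus H$. If $v$ is not parallel to $H$, then $\sigma|_H=\tau|_H=0$.*

*Proof.* Write $H=\{\xi=c\}$ with $\xi(v)\ge0$. By Fubini's theorem and dominated convergence,
$$\widehat{\sigma|_H}(y)=\lim_{R\to\pm\infty}\frac1R\int_0^Re^{-itc}\,\hat\sigma(y+t\xi)\,dt$$
for either choice of sign, and likewise for $\tau$.

If $\xi(v)=0$, this gives the identity for the restrictions to $H$.

If $\xi(v)>0$, boundedness of $\hat\sigma$ and $\hat\tau$ shows that $\hat\sigma(y+t\xi)\to0$ as $t\to-\infty$, and $\hat\tau(y+t\xi)\to0$ as $t\to+\infty$. So both restrictions to $H$ vanish.

The statement for $V\setminus H$ follows by subtraction. ∎

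## 6. The open stratum

In this section the data are reduced. Both results are trivial for $d=0$, so let $d\ge1$. For $x\in V$ put
$$h(x)=\min_{\eta\in\mathcal P}\eta(x)=\sum_{j\text{ good}}\min(0,\xi_j(x)).$$
Then $\eta\in\mathcal P^\circ$ if and only if $\eta(x)>h(x)$ for all $x\ne0$.

**Lemma 5.**

(a) *For $Q\in\mathcal L$, the measure $w_Q\,dx$ is tame and defines a trace. This trace is nonnegative if and only if $Q\in\mathcal C$. It is positive if $Q\in\mathcal C\setminus\{0\}$.*

(b) *The real span of $\mathcal C$ has dimension $\#(X\cap\mathcal P^+)$.*

*Proof.* (a) Fix $\lambda\in Y$ and put $m_j=\xi_j(\lambda)$. For good $j$, consider
$$\frac{\prod_{k\in I(0,m_j)}(s-ik)}{1+e^{-2\pi s}}\qquad\text{on the strip }\ \operatorname{Im}s\in-\operatorname{Re}b_j+[0,\tfrac12]\,m_j .$$
The zeros of the denominator are simple and lie at $i(\frac12+\mathbb Z)$. Since $|\operatorname{Re}b_j|<\frac12$, the numerator cancels all those in the strip. So the quotient is holomorphic there, and is bounded by a polynomial in $|s|$ times $e^{2\pi\min(0,\operatorname{Re}s)}$.

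It follows that $p_\lambda w_Q$ is holomorphic near $V+i[0,\frac12]\lambda$. It also decays exponentially on this set, because each exponent $\kappa$ of $Q$ satisfies $(\kappa-\zeta)(x)-h(x)\ge\varepsilon|x|$ on $V$. The case $\lambda=0$ gives tameness.

Applying Cauchy's theorem on lines parallel to $\lambda$, we may replace $x$ by $x+i\lambda/2$ in (6). This gives
$$T_\lambda(f)=\int_V f(x)\,e^{2\pi\zeta(x)}\,\frac{P_\lambda(x)}{D(x+i\lambda/2)}\,Q(x+i\lambda/2)\,dx.\tag{8}$$
Since $P_\lambda=P_{-\lambda}$, and $D$ and $Q$ are $iY$-periodic, we get $T_\lambda=T_{-\lambda}$.

The fraction in (8) is positive almost everywhere. Indeed, two indices $j\ne j'$ contribute complex conjugate factors. If $j=j'$, then $j$ is good, $s=\ell_j(x)$ is real, and the factor is
$$\frac{[s]_{|m_j|}}{1+(-1)^{m_j}e^{-2\pi s}}.$$
For even $m_j$, its numerator and denominator are positive. For odd $m_j$, both have the sign of $s$.

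Hence $Q\in\mathcal C\setminus\{0\}$ gives a positive trace. Conversely, suppose the trace is nonnegative. The tame measure in (8) must then equal the positive measure $\mu_\lambda$ of Lemma 3. So $Q\ge0$ on $V+i\lambda/2$ for every $\lambda$.

(b) Elements of $\mathcal C$ are real on $V$, so they have real coefficients. Let $\kappa$ be a vertex of the Newton polytope of a nonzero $Q\in\mathcal C$. Its term dominates $Q(x+i\lambda/2)$ along a suitable ray in $V$. So $a_\kappa(-1)^{\kappa(\lambda)}>0$ for all $\lambda\in Y$, which forces $\kappa\in2X$. Thus all exponents of $Q$ lie in $\mathcal P^+$.

Conversely, put $Q_0=\sum_{\kappa\in 2X\cap\mathcal P^+}e^{-2\pi\kappa}$. For $\eta\in X\cap\mathcal P^+$, convexity of the exponential gives $|e^{-2\pi\eta}|\le Q_0$ on $V+\frac i2Y$. So both $Q_0$ and $Q_0+e^{-2\pi\eta}$ belong to $\mathcal C$. ∎

**Proposition 6.** *Let $\mu$ be a positive tame measure that defines a trace and gives zero mass to every wall. Then $\mu=w_Q\,dx$ for some $Q\in\mathcal L$.*

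*Proof.* **Step 1: a meromorphic density.** Write $f^\lambda(x)=f(x+i\lambda)$. Apply (5) to the Taylor coefficients of $fe^{iy}$. By analyticity,
$$\widehat{f\mu}(y)=e^{2\pi i\zeta(\lambda)}e^{-y(\lambda)}\,\widehat{f^\lambda\mu}(y)\qquad\text{whenever }p_\lambda\mid f.\tag{9}$$
In particular, $|\widehat{f\mu}(y)|\le C_{f,\lambda}\,e^{-y(\lambda)}$ for these $\lambda$.

For a polynomial $f\ne0$, let $\Omega_f\subset V$ be the interior of the convex hull of $\{\lambda\in Y:p_\lambda\mid f\}$. Define
$$W_f(x)=(2\pi)^{-d}\int_{V^*}\widehat{f\mu}(y)\,e^{-iy(x)}\,dy,\qquad x\in V+i\Omega_f .$$
A compact set $B\subset\Omega_f$ has an $\varepsilon$-neighborhood inside the convex hull of finitely many of these $\lambda$. So the integrand is $O(e^{-\varepsilon|y|})$, uniformly for $x\in V+iB$. Thus $W_f$ is holomorphic on $V+i\Omega_f$ and bounded on each $V+iB$.

For any polynomial $g\neq0$ we have $\Omega_{gf}\supset\Omega_f$, and integration by parts gives $W_{gf}=gW_f$ on $V+i\Omega_f$. Hence $W_f/f=W_{gf}/(gf)=W_g/g$ wherever $W_f$ and $W_g$ are both defined. Every compact subset of $V$ lies in $\Omega_f$ for some product $f$ of polynomials $p_\lambda$. The quotients $W_f/f$ therefore define a single meromorphic function $w$ on $\mathfrak t$, with the following property.

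> **(W)** For every polynomial $f\ne0$, the function $fw$ is holomorphic on $V+i\Omega_f$. It is bounded on $V+iB$ for each compact $B\subset\Omega_f$.

Take a product $f$ of $p_\lambda$'s with $0\in\Omega_f$. Fourier inversion gives $f\mu=fw\,dx$. By (Z), the real zeros of $f$ lie on walls, which are null for both $\mu$ and $dx$. Hence $\mu=w\,dx$.

**Step 2: quasi-periodicity.** Given $\lambda$, choose $f$ sufficiently divisible that $p_\lambda\mid f$, $\lambda\in\Omega_f$ and $0\in\Omega_{f^\lambda}$. By (9), $W_f(x+i\lambda)=e^{2\pi i\zeta(\lambda)}W_{f^\lambda}(x)$ for $x$ near $V$. Dividing by $f^\lambda$ gives
$$w(x+i\lambda)=e^{2\pi i\zeta(\lambda)}w(x).$$
So the meromorphic function $Q:=e^{-2\pi\zeta}Dw$ is $iY$-periodic.

**Step 3: $Q$ is entire.** By (W), its poles lie on complex hyperplanes $\Pi=\{\xi=c\}$, where $\xi$ is one of the weights. Since $\xi$ is primitive and $Q$ is periodic, it suffices to exclude poles with $0\le\operatorname{Im}c<1$.

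Suppose $\operatorname{Im}c=0$. A pole along $\Pi$ would make $w$ non-integrable on $V$ near a generic real point of $\Pi$. This is impossible, since $\mu$ is finite.

Suppose $0<\operatorname{Im}c<1$. Choose linearly independent $\lambda_1,\dots,\lambda_d\in Y$ with $\xi(\lambda_s)=1$, and put
$$f=\operatorname{lcm}(p_{\lambda_1},\dots,p_{\lambda_d}).$$
Since $p_0=1$, the set $\Omega_f$ contains the open simplex with vertices $0,\lambda_1,\dots,\lambda_d$. So $V+i\Omega_f$ meets $\Pi$. By (W), the pole order of $w$ along $\Pi$ is at most the vanishing order along $\Pi$ of some $p_{\lambda_s}$.

All weights are primitive. So a factor of $p_{\lambda_s}$ that vanishes on $\Pi$ has the form $\ell_j\mp\frac i2$ with $\xi_j=\pm\xi$, and each $j$ supplies at most one such factor. Taking imaginary parts on $\Pi$ gives
$$|\operatorname{Re}b_j|=|\operatorname{Im}c-\tfrac12|<\tfrac12 .$$
Thus $j$ is good, and the factor $1+e^{-2\pi\ell_j}$ of $D$ also vanishes on $\Pi$. Hence $Dw$ has no pole along $\Pi$.

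**Step 4: $Q\in\mathcal L$.** Being entire and $iY$-periodic, $Q$ has a Laurent expansion $\sum_{\kappa\in X}a_\kappa e^{-2\pi\kappa}$. Let $B$ be a closed fundamental parallelepiped of $Y$. For $x,v\in V$ we have $|D(x+iv)|\le Ce^{-2\pi h(x)}$. Cauchy's inequality therefore gives
$$|a_\kappa|\le C\,e^{2\pi((\kappa-\zeta)(x)-h(x))}\,\sup_{v\in B}|w(x+iv)|.\tag{10}$$

Suppose $\kappa-\zeta\notin\mathcal P^\circ$. Choose $x_1\in V\setminus\{0\}$ with $(\kappa-\zeta)(x_1)\le h(x_1)$, and choose $x_0\in V$ on no wall. Let $x=x_0+tx_1$ with $t\to+\infty$. Since $h(x)\geq h(x_0)+th(x_1)$, the exponential in (10) stays bounded.

Take a product $f$ of $p_\lambda$'s with $B\subset\Omega_f$. Applying (W) to $f$ times each coordinate function shows that $(fw)(x+iv)\to0$, uniformly for $v\in B$. At $x+iv$, each linear factor $\ell_j-ik$ of $f$ has modulus at least $|\operatorname{Re}\ell_j(x_0)+t\xi_j(x_1)|$. This is bounded away from zero for large $t$. So the supremum in (10) tends to zero, and $a_\kappa=0$. ∎

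## 7. Proof of Theorem 1

By Lemma 2, $F$ consists of flats, so it is finite.

Let $E=\chi+U\in F$, and identify $E$ with $U$ by translation. A tame measure on $E$ defines a functional $T$ for $\mathcal A$ and a functional $T'$ for $\mathcal A_E$. By (6) and Lemma 2,
$$T_\lambda(f)=T'_\lambda(f|_E)\quad(\lambda\in U),\qquad T_\lambda=0\quad(\lambda\notin U).\tag{11}$$
So $T$ is a nonnegative trace if and only if $T'$ is. Together with Lemma 5(a), this shows that (4) always defines a nonnegative trace.

**Surjectivity.** Let $T$ be a nonnegative trace, with measures $\mu_\lambda$ as in Lemma 3. Let $S$ be the stratum of a flat $E=\chi+U$, and suppose $\mu(S)>0$.

The set $S$ is an intersection of walls and complements of walls. Apply Lemma 4 to (7), with $v=\lambda/2$, once for each wall. It shows that the positive measures $\mu_\lambda|_S$ again satisfy (7). By Lemma 3, $\mu|_S$ defines a nonnegative trace.

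Let $\lambda\in Y\setminus U$. Some wall containing $E$ is not parallel to $\lambda$, so Lemma 4 gives $p_\lambda\mu|_S=0$. Hence $p_\lambda$ vanishes at a point of $S$. By (Z), it vanishes on a wall through that point, and every such wall contains $E$. Thus $E\in F$ by Lemma 2.

By (11), $\mu|_S$ defines a nonnegative trace on $\mathcal A_E$. The walls of $\mathcal A_E$ are the sets $H_j\cap E$ with $\xi_j|_U\ne0$, and they do not meet $S$. Proposition 6 and Lemma 5(a), applied to the reduced data of $\mathcal A_E$, give $\mu|_S=w_{Q_E}\,du$ with $Q_E\in\mathcal C_E$. Summing over the strata gives (4).

**Injectivity.** The trace determines its tame measure. The term of (4) indexed by $E$ is the restriction of that measure to the stratum of $E$, so it determines $Q_E$.

**Positivity.** If $Q_V\ne0$, then $T$ is positive by Lemma 5(a), since the other terms are nonnegative. If $Q_V=0$, the measure is carried by the walls. A nonzero polynomial $f$ vanishing on all walls then has $T(f\bar f)=0$.

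The positive traces thus form the cone
$$(\mathcal C_V\setminus\{0\})\times\prod_{E\in F\setminus\{V\}}\mathcal C_E .$$
By Lemma 5(b), this cone is empty exactly when $\mathcal P_V^+$ is empty, and otherwise it has the stated dimension. ∎

## 8. Comparison with the statement in [Kl]

Theorem 1 contains [Kl, Theorem 4.9], with three conventions made explicit.

**Flavors on a subspace.** Translation by $\chi$ changes the flavors by the imaginary numbers $i\xi_j(\chi)$. This has no effect on the polytopes.

**The parameter of $\rho$.** The parameter is shifted in the course of [Kl], and the theorem there is stated with centered polytopes. We have fixed the parameter by (2). Put $\zeta'=\zeta+\frac12\sum_{j\text{ good}}\xi_j$. When the nonzero restricted weights are primitive,
$$\zeta|_U+\mathcal P_E=\zeta'|_U+\sum_{|\operatorname{Re}b_j|<1/2}[-\tfrac12,\tfrac12]\,\xi_j|_U .$$
This is the polytope in [Kl], with the same automorphism $\rho$ labelled by $\zeta'$.

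**Primitive weights.** The paper [Kl] reduces to primitive weights in its §2.2. Restriction to $U$ can destroy primitivity, so this reduction must also be applied to each $\mathcal A_E$, as we have done. Without it the dimension formula can fail.

For example, let $e_1,e_2$ be a basis of $X$, let $\zeta=-\frac12(e_1+e_2)$, and take the data
$$(e_1,0),\quad(e_2,0),\quad(e_2,\pm\tfrac12),\quad(2e_1+e_2,\pm1).$$
Then $F=\{V,E\}$ with $E=\ker e_2$, and $\mathcal P_V^+=\{0\}$. On $E$, the pairs $(2e_1,\pm1)$ reduce to $(e_1,\pm\frac14)$ and $(e_1,\pm\frac34)$, and the first two of these are good. So $\mathcal P_E^+=[0,2]$, and the cone of positive traces has dimension $1+3=4$. Omitting the reduction on $E$ would give $2$.

## References

[BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II*, Adv. Theor. Math. Phys. 22 (2018), 1071–1147.

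[EKRS] P. Etingof, D. Klyuev, E. Rains, D. Stryker, *Twisted traces and positive forms on quantized Kleinian singularities of type A*, SIGMA 17 (2021), 029; arXiv:2009.09437.

[GHRWZ] D. Gaiotto, J. Hilburn, J. Redondo-Yuste, B. Webster, Z. Zhou, *Twisted traces on abelian quantum Higgs and Coulomb branches*, arXiv:2308.15198.

[Kl] D. Klyuev, *Positive traces on quantized abelian Coulomb branches*, arXiv:2510.25021.

[Kl2] D. Klyuev, *Residue construction of quantized Coulomb branches*, arXiv:2608.01379.

[N] A. E. Nussbaum, *Quasi-analytic vectors*, Ark. Mat. 6 (1965), 179–191.

[S] K. Schmüdgen, *The Moment Problem*, Graduate Texts in Mathematics 277, Springer, 2017.
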